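# CONVERGENT POLYGRAPHS FOR BOOLEAN AND ARITHMETIC CIRCUITS

Claude

*Autonomous unpublished manuscript*

> **Abstract:** We prove that Boolean circuits have a finite convergent presentation by a 3-polygraph. There are sixteen gates and finitely many local rules such that every sequence of rule applications stops, on a circuit that depends only on the function computed. The same holds for circuits over any finite field, for commutative semirings and for commutative rings. None of these theories has a convergent term rewriting system.

## Outline

The article [Guiraud 2006] turns classical formulas into circuits and classical proofs into 3-dimensional arrows. It looks for local rules that compute canonical circuits in spite of commutativity, and it proposes to rebuild proofs on the equations of Boolean algebras. Its model for such rules is $\mathrm L(\mathbb Z_2)$, the presentation of *linear* Boolean circuits introduced in [Lafont 2003] and shown to terminate in [Guiraud 2004]. The latter article describes this system as a first step towards a convergent presentation of all Boolean circuits.

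We construct such a presentation. The construction also covers arithmetic circuits, where neither degrees nor coefficients are bounded.

Section 1 states the result, theorem 1.2.2, and compares it with earlier work. Section 2 attaches a standard circuit to each tuple of polynomials. In section 3 we show that finitely many forbidden patterns characterize the standard circuits, and this gives the rules. Section 4 proves that they terminate. Section 5 returns to classical logic.

## 1 Circuits and their values

We fix the vocabulary (1.1), state the theorem (1.2) and recall what was known (1.3).

### 1.1 Polygraphs

Our polygraphs [Burroni 1993] have one 0-cell and one 1-cell, the *wire*. Their 2-cells are called *gates*, and the 2-arrows they freely generate are called *circuits*. Circuits are read downwards. We write $f;g$ for $f$ followed by $g$, $f\otimes g$ for their juxtaposition and $\mathrm{id}_n$ for $n$ parallel wires.

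Every circuit is a succession of single gates with wires on both sides. The only identification is *exchange*: two consecutive gates lying side by side can be performed in either order. Crossing, copying or erasing a wire thus requires a gate. Exchange does not alter which ports of which gates are joined by wires.

A *rule*, or 3-cell, is a pair $\ell\to r$ of parallel circuits. It generates the *steps*
$$A;(\mathrm{id}_i\otimes\ell\otimes\mathrm{id}_j);B\;\longrightarrow\;A;(\mathrm{id}_i\otimes r\otimes\mathrm{id}_j);B.$$
A 3-polygraph is *convergent* if this relation is terminating and confluent. It *presents* the 2-category of circuits modulo its rules.

### 1.2 The theorem

**Notation 1.2.1.** The letter $K$ denotes a finite field $\mathbb F_q$ (the *finite case*), or one of $\mathbb N$ and $\mathbb Z$ (the *infinite case*). We associate with it a set $P_n$ of polynomials, a set $E$ of *digits*, a *base* $t$ and an integer $p$:

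| $K$ | $P_n$ | $E$ | $t$ | $p$ |
|---|---|---|---|---|
| $\mathbb F_q$ | $\mathbb F_q[x_1,\dots,x_n]/(x_i^q-x_i)$ | $\mathbb F_q$ | none | $q-1$ |
| $\mathbb N$ | $\mathbb N[x_1,\dots,x_n]$ | $\{0,1\}$ | $2$ | $1$ |
| $\mathbb Z$ | $\mathbb Z[x_1,\dots,x_n]$ | $\{-1,0,1\}$ | $3$ | $1$ |

In the infinite case, each element of $K$ is uniquely a finite sum $\sum c_it^i$ with $c_i\in E$. In the finite case, polynomials are always written with exponents at most $p$.

The 2-category $\mathbb T_K$ has the $m$-tuples of elements of $P_n$ as its 2-arrows from $n$ to $m$, composed by substitution. For $K=\mathbb F_q$ these are all the maps $\mathbb F_q^n\to\mathbb F_q^m$. So $\mathbb T_{\mathbb F_2}$ is the theory of Boolean algebras, while $\mathbb T_{\mathbb N}$ and $\mathbb T_{\mathbb Z}$ are those of commutative semirings and commutative rings.

**Theorem 1.2.2.** *For each $K$, the 2-category $\mathbb T_K$ is presented by a finite convergent 3-polygraph $\Gamma_K$.*

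The presentation is exact. There is no auxiliary sort of wire, every gate denotes a tuple of polynomials, and the rules may be applied in any order.

**Remark 1.2.3.** No term rewriting system presenting one of these theories is convergent, whatever its signature. Renaming variables preserves irreducibility, so the common normal form of $x_1x_2$ and $x_2x_1$ would be a term containing $x_1$ and fixed by the swap of $x_1$ and $x_2$.

### 1.3 Earlier work

Finite presentations of $\mathbb T_K$, without convergence, follow from [Burroni 1993]. The canonical forms made of stairs come from [Lafont 2003], where they are used for permutations, maps of finite sets and linear maps. Our staircases extend them to non-linear maps, using Horner's scheme, which is the positive Davio expansion in the Boolean case.

Boolean rings and commutative rings have convergent term rewriting systems *modulo* associativity and commutativity [Hsiang 1985], [Peterson Stickel 1981]. There, one step may rearrange, compare and copy subterms of any size. Here these tasks must be carried out by the local rules themselves.

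Recent work obtains termination for a family of reductions on reversible circuits [Barile Berardi Roversi 2024], and convergence for the structural equivalence of diagrams [Cailler et al. 2026] and for gate elimination [Carmosino Dang Jackman 2026]. To our knowledge, no finite convergent polygraph was known for any $\mathbb T_K$.

## 2 Standard circuits

After an informal description (2.1), we list the gates (2.2) and prove that each tuple of polynomials has exactly one standard circuit (2.3).

### 2.1 From polynomials to circuits: the informal idea

Take a list of polynomials of bounded degree and expand each one in powers of the last variable. Once the coefficients have been computed, this variable can travel from right to left across them and assemble one polynomial at each gate. Such a row of gates is a stair.

It matters that a stair spends only one gate on each polynomial. Neighbouring outputs then come from neighbouring gates, so a misuse of them can be seen in a bounded subcircuit.

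Unbounded degrees and coefficients must therefore be kept out of the stairs. We write exponents in base 2 and compute $x,x^2,x^4,\dots$ at the top. We write coefficients in base $t$ and combine their digits at the bottom.

### 2.2 The gates

**Definition 2.2.1.** The gates of $\Gamma_K$ are the following.

1. *Stair gates.* Choose $I\subseteq\{0,\dots,p\}$ and digits $c_1,\dots,c_p$, with $I\neq\emptyset$ or some $c_i\neq0$. The inputs are the *value inputs* $u_i$, for $i\in I$ in increasing order, followed by the *control* $x$. Reading absent $u_i$ as zero, put
$$y=u_0+\sum_{i=1}^p(u_i+c_i)x^i.$$
The *open* gate has the outputs $(x,y)$, called the *control output* and the *value output*. If $y$ involves $x$ and $y\ne x$, there is also a *closed* gate, with the single output $y$.
2. The *eraser* $\varepsilon$, with one input and no output.
3. *Digit gates.* These are the *constants* $c\in E$, the *shifts* $s_c:u\mapsto c+u$ for $c\in E\setminus\{0\}$ and, in the infinite case, $d:(u,v)\mapsto u+tv$.
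4. In the infinite case, the *squarers* $Q_1:x\mapsto x^2$ and $Q_2:x\mapsto(x,x^2)$. Their last output is the *square output*.

The open gates with $y=u_0$ and $y=x$ are the crossing $\tau$ and the duplicator $\delta$. The formulas above give a *value* in $P_n$ to each wire of a circuit with $n$ inputs. The value of the circuit is the tuple of the values of its outputs.

**Example 2.2.2.** For $K=\mathbb F_2$, the open gates correspond to the seven polynomials
$$u_0,\quad x,\quad u_0+x,\quad u_1x,\quad (u_1+1)x,\quad u_0+u_1x,\quad u_0+(u_1+1)x.$$
The last five have a closed version. With $\varepsilon$, $0$, $1$ and the negation $s_1$, this makes sixteen gates.

### 2.3 From polynomials to circuits: the formal construction

**Definition 2.3.1.** A *stair* is a possibly empty succession of stair gates, in which the first control is the rightmost wire and each further control is the control output of the preceding gate. If the stair is empty or its last gate is open, the wire that still carries the control is its *free end*.

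The only *staircase* with no input is the empty circuit. A staircase with $N+1$ inputs is $M\otimes\mathrm{id}_1$ followed by a stair, where $M$ is a staircase with $N$ inputs.

Each input thus has its own stair, which acts on a final segment of the wires present. Every output of a staircase is a value output or a free end.

A polynomial is *plain* if it is non-zero, has no constant term, has its coefficients in $E$ and has degree at most $p$ in each variable.

**Lemma 2.3.2.** *Taking values is a bijection from the staircases with inputs $z_1,\dots,z_N$ to the lists of plain polynomials in which each $z_i$ occurs.*

*Proof.* For $N=0$ the only such list is empty. Otherwise put $z=z_N$. Each plain polynomial is uniquely of the form $u_0+\sum(u_i+c_i)z^i$, where the $c_i$ are digits and each $u_i$ is zero or plain in the earlier variables. Conversely, each non-zero expression of this form is plain. By induction, the value of a staircase is a list of the stated kind.

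Let $(g_1,\dots,g_m)$ be such a list and let $g_j$ be its first entry involving $z$. The leftmost wire produced by the stair of $z$ is a free end or the output of a closed gate, so it involves $z$. The wires on its left do not. Hence the stair must produce exactly $g_m,\dots,g_j$, and it has a free end exactly when $g_j=z$.

The decompositions of these polynomials determine its gates. They also determine the list that the earlier stairs must compute: $g_1,\dots,g_{j-1}$, followed by the non-zero $u_i$ of $g_j,\dots,g_m$. The induction hypothesis applies to this list. ◇

**Remark 2.3.3.** We shall use two consequences of this proof. The value of a gate in a staircase involves no variable later than its control. If the list begins with the last $s$ variables in increasing order, these $s$ outputs are free ends.

**Definition 2.3.4.** A *head* is either $\varepsilon$ or a possibly empty chain of squarers, each fed by the square output of the preceding one.

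A *block* is a constant, a bare wire or a shift. A *numeral* is either a block or, in the infinite case, a circuit $(b\otimes\nu);d$, where $b$ is a block and $\nu$ is a numeral other than the constant $0$.

A circuit is *standard* if it consists of a juxtaposition of heads, then a staircase, then a juxtaposition of numerals.

**Proposition 2.3.5.** *Each 2-arrow of $\mathbb T_K$ is the value of exactly one standard circuit.*

*Proof.* Call *letters* the $x_i$ in the finite case, and the $x_i^{2^e}$, ordered lexicographically by $(i,e)$, in the infinite case. Each monomial is uniquely a product of letters with exponents at most $p$. Each finite increasing list of letters is the value of exactly one juxtaposition of heads.

In the finite case, a polynomial is uniquely $c+g$, with $c$ a digit and $g$ zero or plain. In the infinite case, it is uniquely $\sum t^i(c_i+g_i)$, with each $c_i$ a digit and each $g_i$ zero or plain in the letters. So every polynomial is obtained in exactly one way by feeding a numeral with plain polynomials in the letters.

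A tuple therefore determines its numerals and a list of plain polynomials. The letters occurring in this list determine the heads, and lemma 2.3.2 provides the staircase. ◇

**Notation 2.3.6.** We write $\widehat f$ for the standard circuit with the same value as $f$. If $y$ is an output of $f$, then $\widehat y$ is the corresponding output of $\widehat f$.

**Example 2.3.7.** Over $\mathbb F_2$, disjunction is $x_1+(x_1+1)x_2$. Its standard circuit duplicates $x_1$ and applies the closed gate $u_0+(u_1+1)x$. Over $\mathbb N$, the standard circuit of $2x^3$ applies $Q_2$, multiplies the two outputs and sends the result to the right input of $d$, whose left input is $0$.

## 3 The three-dimensional cells

We define a finite set of patterns (3.1) and show that a circuit is standard exactly when it avoids them (3.2).

### 3.1 Bad wires and patterns

**Definition 3.1.1.** A wire going from a gate $h$ to a gate $g$ is *bad* in the following cases.

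- **Kind I.** Both are stair gates, and the wire is the value output of $h$ and the control of $g$.
- **Kind II.** The gate $h$ is a digit gate and $g$ is a stair gate or a shift; or $h=g=d$ and the wire is the left input of $g$; or $h=0$, $g=d$ and the wire is the right input of $g$.
- **Kind III.** The gate $g$ is the eraser; or $g$ is a squarer and the wire is not a square output.

**Definition 3.1.2.** A *pattern of kind II or III* consists of two gates joined by a bad wire of that kind.

A *pattern of kind I* consists of a non-empty stair $G_1,\dots,G_s$ followed by a stair gate $H$. The control of $H$ is the value output of $G_1$, and the value outputs of all the $G_j$ are inputs of $H$. If $H$ has further inputs, it takes the free end when there is one, and then new input wires on the left.

In all patterns, every wire touches a gate. The rules of $\Gamma_K$ are the $\ell\to\widehat\ell$, where $\ell$ ranges over the patterns.

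Since $H$ has at most $p+2$ inputs, we have $s\le p+2$. So there are finitely many rules, and the proof of proposition 2.3.5 computes their right-hand sides.

**Example 3.1.3.** Let $\mathrm{add}$ and $\mathrm{mul}$ be the closed gates $u_0+x$ and $u_1x$. Among the rules of kind I are the Yang–Baxter rule and
$$\tau;\tau\to\mathrm{id}_2,\qquad \tau;\mathrm{mul}\to\mathrm{mul},\qquad (\mathrm{id}_1\otimes\mathrm{add});\mathrm{add}\to(\mathrm{add}\otimes\mathrm{id}_1);\mathrm{add}.$$
The pattern $\delta;\mathrm{mul}$ rewrites to $\mathrm{id}_1$ over $\mathbb F_2$ and to $Q_1$ over $\mathbb Z$.

### 3.2 Irreducible circuits

**Proposition 3.2.1.** *A circuit is irreducible if and only if it is standard.*

*Proof.* A standard circuit has no bad wire, so it is irreducible. For the converse, we add the gates one at a time. It suffices to prove that, if a gate $g$ is attached below a standard circuit $M$, then the result is standard or reducible.

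Suppose first that no input of $g$ is bad. We check that the result is standard.

- If $g$ is a constant, it forms a new numeral. If it is a shift, its input is a bare numeral. If it is $d$, its left input comes from a block and its right input from a numeral other than $0$. In each case we obtain a juxtaposition of numerals.
- If $g$ is a stair gate, its inputs are bare numerals, hence consecutive outputs of the staircase. Its control is the free end of some stair. The later stairs do not touch this wire, so they lie to its right. By exchange, $g$ moves above them and extends that stair.
- If $g$ is the eraser, its input is an input of $M$. If it is a squarer, its input is an input of $M$ or the last output of a head. This wire has an empty stair and meets no other gate. So $g$ moves up into the head, and in the staircase the wire is replaced by zero, one or two wires with empty stairs.

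Suppose now that an input of $g$ is bad, and let $h$ be the gate it comes from.

If the wire has kind III, it is the only input of $g$. Every gate performed between $h$ and $g$ lies to one side of this wire, so $g$ moves up next to $h$ and we get a pattern.

If it has kind II, then $h$ is the last gate of a numeral. It can be performed last in $M$, which again gives a pattern.

There remains the case where the control of $g$ has kind I and no input has kind II. The inputs of $g$ are then consecutive outputs of the staircase. As before, $g$ moves up to just below the stair containing $h$. Let $h=G_1,\dots,G_s$ be the gates of this stair whose value outputs feed $g$. They are consecutive. If the stair continues after $G_s$, then $g$ has no other input, and the remaining gates lie to its left and can be performed after it. In both cases $G_1,\dots,G_s$ and $g$ form a pattern. ◇

## 4 Termination

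After explaining the method (4.1), we give weights to wires (4.2). A first measure disposes of the steps that create squarers (4.3). A second one decreases at all the remaining steps (4.4).

### 4.1 The informal idea

A rule of kind I pushes the gate $H$ up through a stair. This can replace $H$ by many gates, including crossings between wires that were unrelated. However, each new gate either computes a lighter polynomial than $H$ or has a control taken from further up.

We record this in a term attached to each wire, where a stair gate becomes a function symbol indexed by a weight, with its control as first argument. A crossing is treated like any other stair gate: the crossed wire remembers the wire that crossed it. This asymmetry orients commutativity. The indices follow the idea of semantic labelling [Zantema 1995], and an asymmetric interpretation of crossings already appears in [Guiraud 2004].

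### 4.2 Weights

**Definition 4.2.1.** Put $\sigma(a)=a$ for *light* weights and $\sigma(a)=a^2-1$ for *heavy* weights. Given integers at least $2$ as the weights of the inputs of a circuit, we define the weight $w$ of the other wires as follows.

- A control output has the weight of the control. A value output has weight
$$w(u_0)+\sum_{i=1}^p\big(w(u_i)+|c_i|\big)\,w(x)^i,$$
where absent inputs count for $0$, $|0|=0$ and $|c|=1$ for $c\ne0$.
- The output of a constant, a shift or $d$ has weight $2$, $w(u)+2$ or $w(u)+w(v)$, respectively.
- A square output has weight $\sigma(w(x))$, and the other output of $Q_2$ has weight $w(x)$.

A wire *depends* on another if a possibly empty path leads from the second to the first, along which each weight occurs in the formula for the next. A *sink* is an output of the circuit or an input of an eraser.

The following facts are immediate. All weights are at least $2$. A wire is at least as heavy as any wire on which it depends, and its weight is a strictly increasing function of the weight of that wire. Every wire has a sink that depends on it. An output depends on each input that occurs in its value, and in a standard circuit it depends on no other input.

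**Lemma 4.2.2.** *Let $y$ be an output of a circuit $f$ without squarers, and give the same input weights to $f$ and $\widehat f$. Then $w(\widehat y)\le w(y)$, for light and for heavy weights. If equality holds, then:*

1. *every input on which $y$ depends occurs in its value;*
2. *in the infinite case, this value has degree at most $1$ in each variable;*
3. *if $y$ depends on the output of a digit gate, then $\widehat y$ is the output of a digit gate.*

*Proof.* A *summand of level $i$* is either an expression $t^ic\mu$, with $c$ a non-zero digit and $\mu$ a monomial, or a *blank*, whose value is $0$. In the finite case only level $0$ is used.

The *cost* of a summand is $2$ if it is blank or if $\mu=1$. Otherwise it is the product of the weights of the letters of $\mu$, with multiplicities, where $x_j^{2^e}$ has weight $\sigma^e(w(x_j))$. Thus every cost is at least $2$. An *expansion* is a non-empty finite multiset of summands whose levels form an interval starting at $0$. Its value and its cost are obtained by summation.

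Summands can be multiplied: levels add, and a blank factor gives a blank. The cost of a product is at most the product of the costs. It is strictly smaller if a factor is blank or constant. It is also strictly smaller if the exponent of a letter exceeds $p$, since then $x_j^q$ is replaced by $x_j$, or two letters of weight $a$ by one of weight $\sigma(a)<a^2$.

*Expanding.* Evaluate the gates of $f$ on expansions, distributing products and never collecting summands. An input or a constant gives one summand, which is blank for the constant $0$. Multiplication by $t$ or by a non-zero digit does not change costs. By induction, each wire receives an expansion of its value whose cost is at most its weight.

*Collecting.* We claim that $w(\widehat y)$ is at most the cost of any expansion with the same value. Treat the levels in increasing order. Whenever there are two summands $t^ic\mu$ and $t^ic'\mu$, write $c+c'=e+te'$ with digits $e$ and $e'$, the *carry* $e'$ being zero in the finite case. Replace the two summands by $t^ie\mu$, or by a blank of level $i$ if $e=0$, together with $t^{i+1}e'\mu$ if $e'\ne0$.

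This does not increase the cost, and it lowers the cost if the carry is zero. The process stops, because $N$ summands with the same monomial and level send at most $N-1$ carries to the next level. At the end, the non-blank summands are the digits of the value.

Now delete blanks until there is just one at each otherwise empty level below the highest digit, or a single one at level $0$ if the value is zero. By the definition of standard circuits, the remaining cost is $w(\widehat y)$. This proves the claim and the inequality.

*Equality.* If $w(\widehat y)=w(y)$, nothing was lost in building or collecting the expansion of $y$. So no factor was blank or constant, no exponent exceeded $p$, every collection had a non-zero carry and no blank was deleted. This gives (2).

Each input on which $y$ depends then appears in a monomial of the expansion, and collecting with a carry never removes the last occurrence of a monomial. This gives (1).

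Finally, a digit gate introduces a summand that is blank, constant or of positive level. The operations without loss preserve the existence of such a summand. So the numeral of $\widehat y$ is not a bare wire, which gives (3). ◇

### 4.3 Disposing of the squarings

From now on, the inputs of the circuit being rewritten have weight $2$. The inputs of a pattern have the weights they receive in this circuit.

**Definition 4.3.1.** A pattern is *transparent* if it consists of a stair gate followed by a squarer, placed either on its control output or on a value output whose formula is $u_0$ or $\pm x$.

A rule $\ell\to\widehat\ell$ is *mild* if neither side contains a squarer, or if $\ell$ is transparent, or if it is the rule $Q_2;(\varepsilon\otimes\mathrm{id}_1)\to Q_1$.

**Lemma 4.3.2.** *In an infinite sequence of steps, all but finitely many use mild rules.*

*Proof.* In the finite case every rule is mild. In the infinite case, use heavy weights and let $W(f)$ be the sum of $w(e)-2$ over the sinks $e$ of $f$.

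Consider a step $f\to f'$ using $\ell\to r$. We show below that no output is heavier in $r$ than in $\ell$, and that $W(r)\le W(\ell)$. Lowering the weight of an output of the pattern by $1$ lowers the total weight of the sinks that depend on it by at least $1$. It will follow that
$$W(f)-W(f')\ \ge\ W(\ell)-W(r)\ \ge\ 0.$$

*The pattern has no squarer.* Lemma 4.2.2 compares the outputs. The inputs erased by $r$ are those that occur in no output value. Lower their weights to $2$, and let $\lambda$ be the total amount removed. Then $W(r)$ drops by exactly $\lambda$ and $W(\ell)$ by at least $\lambda$. With the new weights the erasers of $r$ contribute nothing, so the lemma gives $W(r)\le W(\ell)$. By its part (2), the inequality is strict if $r$ contains a squarer.

*The pattern is a squarer followed by the eraser.* Then $r$ is $\varepsilon$, $\mathrm{id}_1$ or $Q_1$. The outputs keep their weights and $W(r)\le W(\ell)$. The rule is mild or removes a squarer.

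*The pattern consists of two squarers, or is transparent.* The outputs keep their weights, nothing is erased and $r$ has exactly one squarer.

*The pattern is any other gate followed by a squarer.* Let $a$ be the weight of the squared wire. Its expansion has cost $a$, and either has at least two summands or consists of one summand that is blank, constant or $u_1x$. Multiply this expansion by itself. The square of each summand loses at least $1$ in cost, and it loses at least $2$ in the three cases with one summand. By the collecting claim, the square has weight at most $a^2-2$ in $r$, against $a^2-1$ in $\ell$. The other outputs are no heavier in $r$ and nothing is erased. So $W(r)<W(\ell)$.

Along an infinite sequence, $W$ is therefore eventually constant. From then on, each step either removes a squarer, or is mild and keeps their number. ◇

### 4.4 From circuits to terms

In this paragraph, weights are light. For a stair gate $g$, let $m(g)$ be the number of squarers whose input depends on an output of $g$. In the finite case it is zero.

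**Lemma 4.4.1.** *A mild step does not increase the weight of any wire of its context, nor $m(g)$ for any stair gate $g$ of its context, nor the largest weight in the circuit.*

*Proof.* The outputs of the pattern do not get heavier: this is lemma 4.2.2 when there is no squarer, and otherwise their light weights are unchanged. The first assertion follows. So does the last one, since the largest weight is reached at a sink and each new sink is an input of the pattern.

If an output of $\widehat\ell$ depends on an input, then this input occurs in its value, so the same dependence holds in $\ell$. If $\widehat\ell$ has a squarer, it is placed on the input on which the squarer of $\ell$ depended. So no squarer acquires a new dependence on a gate of the context. ◇

**Definition 4.4.2.** We use a constant for each natural number and, for $k\ge2$, symbols $D_k$, $C_k$ and $S_k$ of arities $2$, $1$ and $p+3$. They are ordered by
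$$0<1<2<\dots<D_2<C_2<S_2<D_3<C_3<S_3<\cdots$$
Each wire $y$, of weight $k$, receives a term $\langle y\rangle$ as follows.

- An input of the circuit has the term $0$.
- A control output has the term of the control. An output of a squarer has the term of its input.
- The value output of a stair gate $g$ has the term $S_k(\langle x\rangle,m(g),\langle u_0\rangle,\dots,\langle u_p\rangle)$, with $0$ for absent inputs.
- The output of a constant, a shift or $d$ has the term $C_k(0)$, $C_k(\langle u\rangle)$ or $D_k(\langle u\rangle,\langle v\rangle)$, respectively.

The *measure* of a circuit is the multiset of the terms of its sinks.

We compare terms by the lexicographic path order of Kamin and Lévy. We need the following facts [Baader Nipkow 1998, §§2.5 and 5.4].

- On a finite signature, this order is well-founded, and so is its extension to finite multisets.
- It is strictly monotone in each argument, and a term is greater than its proper subterms.
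- We have $F(\vec a)>G(\vec b)$ if $F(\vec a)>b_j$ for all $j$ and either $F>G$, or $F=G$ and $\vec a$ is lexicographically greater than $\vec b$.

**Proposition 4.4.3.** *Every mild step strictly decreases the measure.*

*Proof.* Let the step use $\ell\to r$. We compute the terms in $r$ from the *old* terms of its inputs, using the numbers $m(g)$ of the new circuit. By lemma 4.4.1 and monotonicity, these are upper bounds for the actual new terms.

We shall prove that no output term increases from $\ell$ to $r$, and that one of the following holds.

- **(A)** The pattern has no eraser, the term of some output strictly decreases, and its old term is greater than the term of every input.
- **(B)** The pattern has an eraser. The multiset of erased terms strictly decreases, or it is unchanged and some output term strictly decreases.

This is enough. Indeed, the term of each input of a gate other than $\varepsilon$ is a subterm of the term of one of its outputs. So the term of an output of the pattern occurs in the term of a sink outside the pattern, which strictly decreases when it does. In case (A), the newly erased terms are smaller than the old term of that sink. No sink of the context increases.

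*A criterion.* Let $y$ be an output of $\ell$, of weight $k$, whose term contains the terms of all the inputs as proper subterms. The *tree* of $\widehat y$ consists of the stair and digit gates met when going up from $\widehat y$, never following a control and stopping at free ends. Every control in $r$ carries the term of an input. So $\langle\widehat y\rangle$ is built from the symbols of the gates of the tree, numbers and terms of inputs. By induction on the tree, $\langle y\rangle>\langle\widehat y\rangle$ as soon as the following holds:

> $(*)$ Each gate of the tree has a smaller symbol than $\langle y\rangle$, or the same symbol and lexicographically smaller arguments.

Weights increase strictly down the tree, except through crossings. So they are all at most $k$. If a gate of the tree has weight $k$, then $w(\widehat y)=w(y)$ and only crossings follow this gate.

*Patterns of kind I.* Let $\vec a$ be the value inputs of $G_1$, let $x$ be its control and let $z$ be its value output. Thus $\vec a,x$ are the last inputs of $\ell$, and their terms are proper subterms of $\langle z\rangle$. From left to right, the outputs of $\ell$ are possibly a copy of $x$, possibly a copy of $z$, and the value output $y$ of $H$.

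By remark 2.3.3, the copy of $x$ is a free end in $r$ and keeps its term. For the copy of $z$, there are two possibilities.

- It is produced by a gate of the stair of $x$. This gate has the same formula as $G_1$, and its value inputs are the free ends of $\vec a$, by the same remark. Its number $m$ is at most $m(G_1)$, because only the copies of $x$ and $z$ can depend on its outputs.
- It is not, in which case $G_1$ is $\tau$ or $\delta$ and this wire is the free end of an input of $G_1$.

In both cases its term does not increase.

We check $(*)$ for $y$, whose term is $S_k(\langle z\rangle,\dots)$. It suffices to show that any stair gate $g$ of weight $k$ in the tree has its control among $\vec a,x$.

Suppose that $H\ne\tau$. Then $y$ depends on $z$, hence on one of $\vec a,x$. By lemma 4.2.2(1), this input occurs in the value of $y$, which is also the value of $g$. By remark 2.3.3, the control of $g$ is this input or a later one.

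Suppose that $H=\tau$. Then $y$ is a copy of an input or of the value output of $G_2$. Once the stairs of $x$ and $\vec a$ are removed from $r$, the list left to compute consists of the other inputs, in order. Their stairs are therefore empty, so all controls are among $\vec a,x$.

Hence (A) holds.

*Patterns of kind II ending with a stair gate.* Let $h$ be the digit gate, $z$ its output, $H$ the stair gate and $y$ its value output.

The control output of $H$, if there is one, keeps its term. Indeed, by remark 2.3.3, in $r$ it is a free end or the output of a copy of $h$ fed by free ends.

If $H=\tau$ and $z$ is its control, every control in $r$ is an input of $h$, whose term is smaller than $\langle z\rangle$. Otherwise $y$ depends on $z$. A stair gate of weight $k$ in the tree would then make $\widehat y$ the output of a stair gate while $w(\widehat y)=w(y)$, against lemma 4.2.2(3). In both cases $(*)$ and (A) hold.

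*Patterns of kind II ending with a digit gate.* There is one output $y$.

- A shift $s_c$ after $d$ gives $d(s_c(u),v)$. Its last symbol is $D_k<C_k$.
- A shift after a shift or a constant gives a numeral that ends with $d$, or a single block of weight at most $k-2$.
- The pattern $d(d(u,v),v')$ gives $d(u,v+v')$. The last symbol is still $D_k$, and its first argument has become a proper subterm of the former one.
- The pattern $d(u,0)$ gives a bare wire.

The other gates of the tree are lighter, so $(*)$ and (A) hold.

*Patterns ending with the eraser.* Let $h$ be the upper gate.

- If the erased wire is a value output or the output of a digit gate, then $r$ only erases inputs of $h$, whose terms are proper subterms of the erased one. A control output keeps its term.
- If it is the control output of $\tau$, then $r=\mathrm{id}_1\otimes\varepsilon$. The erased term is the same and the output term strictly decreases.
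- If it is the control output of another stair gate, then $r$ is a bare wire or the closed version of $h$, with no greater $m$. A sink disappears and the output term does not increase.
- If $h=Q_2$, then $r=Q_1$. A sink disappears and the output keeps its term.

So (B) holds.

*Transparent patterns.* Let $h$ be the stair gate, $x$ its control and $S_k(\langle x\rangle,m(h),\dots)$ the term of its value output. In $r$, the squarer is at the top. Only the letters $x$ and $x^2$ can have non-empty stairs, so every control has the term $\langle x\rangle$.

Every stair gate $g$ of $r$ satisfies $m(g)<m(h)$. Indeed, each output of $\ell$ depends on an output of $h$, and the squarer of the pattern is no longer counted.

The outputs of $\ell$ that come from the control output of $h$ are free ends in $r$, and keep the term $\langle x\rangle$. At least one output comes from the value output of $h$. For each of these, the gates of its tree have weight at most $k$, first argument $\langle x\rangle$ and second argument smaller than $m(h)$. So $(*)$ and (A) hold. ◇

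*Proof of theorem 1.2.2.* Suppose that there is an infinite sequence of steps. By lemma 4.3.2, we may assume that they are all mild. The number of squarers is then constant, and the weights are bounded by lemma 4.4.1, so only finitely many symbols occur in the measures. This contradicts proposition 4.4.3. Hence $\Gamma_K$ terminates.

The rules preserve values. By propositions 3.2.1 and 2.3.5, the only irreducible circuit that can be reached from $f$ is $\widehat f$. So $\Gamma_K$ is confluent, and two circuits are equal modulo its rules exactly when they have the same value. Every 2-arrow of $\mathbb T_K$ is a value, so $\Gamma_K$ presents $\mathbb T_K$. ◇

## 5 Back to classical logic

The usual connectives can be added to the gates at no cost.

**Corollary 5.1.** *Add to $\Gamma_K$ finitely many gates with prescribed values, together with a rule from each of them to its standard circuit. The result is a finite convergent presentation of $\mathbb T_K$.*

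*Proof.* Each new rule removes an added gate, and no rule creates one. So an infinite sequence would eventually use only rules of $\Gamma_K$. Replacing the added gates by their standard circuits would then give an infinite sequence in $\Gamma_K$. The irreducible circuits are still the standard ones. ◇

Take $K=\mathbb F_2$ and add a gate for $\vee$. The circuits that represent SKS formulas in [Guiraud 2006] become circuits of this polygraph once their two colours are identified and the inclusion of atoms into formulas is read as a wire.

**Corollary 5.2.** *Two classical formulas in $n$ variables are logically equivalent if and only if their circuits have the same normal form. A formula is a tautology if and only if every maximal sequence of steps from its circuit ends at $\varepsilon^{\otimes n};\top$.*

*Proof.* The value of the circuit of a formula is its truth function. The standard circuit of the constant function $1$ is $\varepsilon^{\otimes n};\top$. ◇

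An equational proof of a tautology is a zigzag of steps leading to this circuit. Thus every such proof can be replaced by one in which all steps go in the same direction, and any strategy finds one.

## Comments and future directions

The construction restricts to linear maps. Keep $\varepsilon$, the constant $0$, the gate $d$ if present, and the stair gates whose formula is linear. The standard circuit of a linear map uses only these gates, so the rules between them are again convergent. For $K=\mathbb F_2$ this leaves six gates, which present the same theory as $\mathrm L(\mathbb Z_2)$.

Our rules give canonical circuits for logical equivalence. They do not answer the question of [Guiraud 2006] about the finer structural congruence of SKS, where distributivity is unavailable and formulas cannot be expanded along one variable. Maps on a finite set whose size is not a prime power are also left aside, since lemma 4.2.2 relies on polynomials.

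Corollary 5.2 replaces a zigzag by a directed proof, but it does not describe this replacement by 4-cells. The next task is to classify the critical branchings of $\Gamma_{\mathbb F_2}$, whose confluence diagrams would be the local transformations of proofs.
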